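\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[left=2.5cm,right=2.5cm,top=2cm,bottom=2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\defe}{\operatorname{def}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Uf}{\mathfrak{U}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Ulam stability of Thompson groups and lamplighters\\ by the pigeonhole principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

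\begin{abstract}
We give a short elementary proof of the theorem of Fournier-Facio and Rangarajan that Thompson's groups $F, F', T$ and $V$ are uniformly stable, with a linear estimate, relative to finite-dimensional unitary groups with submultiplicative norms. Asymptotic cohomology is replaced by the pigeonhole principle and a commutator identity, and the constants are explicit. For $F', T$ and $V$ the proof allows any compact group with a bi-invariant metric as a target, which confirms a conjecture of the same authors on Hilbert--Schmidt approximations. A variation recovers their theorem on lamplighters, and applies to all groups with commuting conjugates.
\end{abstract}

\section{Introduction}

Let $\Gamma$ be a group, and let $K$ be a compact group with a bi-invariant metric $d$. Uniform stability compares two ways in which a map $\phi : \Gamma \to K$ can be nearly a homomorphism: it may have small \emph{defect}, or small \emph{distance} to a homomorphism $\psi$, where
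$$\defe(\phi) := \sup_{g, h \in \Gamma} d(\phi(gh), \phi(g)\phi(h)), \qquad \dist(\phi, \psi) := \sup_{g \in \Gamma} d(\phi(g), \psi(g)).$$
Our main family of targets, denoted $\Uf$, consists of all groups $U(k)$ with a metric $\|u - v\|$, where $\| \cdot \|$ is any norm on $M_k(\mathbb{C})$ that is unitarily bi-invariant and submultiplicative. It includes the operator norm and the Schatten $p$-norms.

\begin{definition}
\label{def:stable}
The group $\Gamma$ is \emph{uniformly $\Uf$-stable with a linear estimate} if there are $\eps_0, C > 0$ such that every map $\phi$ from $\Gamma$ to a member of $\Uf$ with $\defe(\phi) \leq \eps_0$ is at distance at most $C \defe(\phi)$ from a homomorphism with the same target.
\end{definition}

Given a sequence $\phi_n$ with defects tending to $0$, this provides homomorphisms $\psi_n$ such that $\dist(\phi_n, \psi_n) = O(\defe(\phi_n))$, which is the formulation used in \cite{FFR}.

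For the operator norm, uniform stability is known as \emph{Ulam stability}. It holds for amenable groups by a theorem of Kazhdan \cite{kazhdan}, and for $\mathrm{SL}_n(\Z)$, $n \geq 3$, by work of Burger, Ozawa and Thom \cite{BOT}. Glebsky, Lubotzky, Monod and Rangarajan developed asymptotic cohomology in order to treat many higher rank lattices and the whole family $\Uf$ \cite{GLMR}. Building on that theory, Fournier-Facio and Rangarajan obtained the following result \cite{FFR}, of which this paper gives an elementary proof.

\begin{theorem}[Section \ref{s:thompson}]
\label{thm:main}
Each of the Thompson groups $F, F', T, V$ is uniformly $\Uf$-stable with a linear estimate. One can take $\eps_0 = 10^{-3}$ and $C = 163$.
\end{theorem}

For three of the four groups, the only relevant feature of $U(k)$ is that it is compact:

\begin{theorem}[Section \ref{s:thompson}]
\label{thm:compact}
Let $G$ be one of $F', T, V$, and let $K$ be a compact group with a bi-invariant metric $d$. Every map $\phi : G \to K$ satisfies $d(\phi(g), 1) \leq 81 \defe(\phi)$ for all $g \in G$.
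\end{theorem}

Here is the idea. Suppose that $a$ and $b$ are supported in an interval that can be moved to infinitely many disjoint positions, by elements $t_0, t_1, \ldots$. Two of the points $\phi(t_i) \in K$ must be close. So some $t = t_i^{-1} t_j$ moves the interval off itself, while $\phi(t)$ is close to $1$. Then $\phi$ can barely distinguish $b$ from $tbt^{-1}$, which commutes with $a$, and hence $\phi([a, b])$ is close to $1$. Every element of $F', T$ or $V$ is a product of at most four conjugates of such commutators, and Theorem \ref{thm:compact} follows. For $F$, what is left is an almost-homomorphism of the abelian group $F/F'$, which is corrected by averaging.

With one more step, the method reaches the other stability theorem of \cite{FFR}, on restricted wreath products:

\begin{theorem}[Section \ref{s:lamplighters}]
\label{thm:lamplighters}
For every group $\Gamma$ and every infinite amenable group $\Lambda$, the lamplighter $\Gamma \wr \Lambda$ is uniformly $\Uf$-stable with a linear estimate, with the constants of Theorem \ref{thm:main}.
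\end{theorem}

The proof of Theorem \ref{thm:main} in \cite{FFR} follows Monod's computation of bounded cohomology \cite{monod}. It uses ultraproducts, the cohomological criterion for stability from \cite{GLMR}, Zimmer-amenable spaces, double ergodicity and coamenability. None of these appears below: the only results we quote for its proof are the description of $F'$, the perfectness of $F'$ and $V$, and the amenability of abelian groups. On the other hand, we do not reprove the results of \cite{FFR} on asymptotic cohomology itself, or its general hereditary properties.

The closest precedent for our argument is in the same paper. In \cite[Section 7.1]{FFR}, maps to \emph{symmetric} groups are handled by combining uniform perfectness \cite{GG} with a displacing element whose image is close to the identity. That element is found using the flexible stability of $\Z$ \cite{BC} and the fact that permutations have finite order. Our observation is that compactness alone produces such an element, for every target and with no stability theorem as input. The remaining tools are known, and are reproved here. The bound on a commutator in terms of a displacing element is due to Eliashberg and Polterovich \cite{EP}, and the reduction to two commutators to Burago, Ivanov and Polterovich \cite[Theorem 2.2]{BIP}. The decomposition of elements of $T$ and $V$ is adapted from \cite[Section 5.3]{FFR}. The averaging argument is a standard proof of Kazhdan's Theorem \cite{shtern, BOT}, and the doubling in Section \ref{s:lamplighters} is modelled on Kotschick's argument for the vanishing of stable commutator length \cite{kotschick}.

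Theorem \ref{thm:compact} also covers the normalized Hilbert--Schmidt norm, which is not submultiplicative. This confirms the conjecture from \cite[Section 7]{FFR} that Thompson's groups are not uniformly approximable in that norm (Corollary \ref{cor:approx}).

\medskip

\textbf{Conventions:} We write $[a, b] = aba^{-1}b^{-1}$ and ${}^t a = tat^{-1}$. The commutator subgroup of $N$ is denoted $N'$.

\medskip

\textbf{Outline:} Section \ref{s:preli} contains the pigeonhole and averaging arguments, and Section \ref{s:thompson} deduces Theorems \ref{thm:main} and \ref{thm:compact}. The rest is not needed for those: Section \ref{s:lamplighters} treats lamplighters, and Section \ref{s:last} discusses approximation and sharpness.

\section{Uniform stability and invariant metrics}
\label{s:preli}

Throughout this section, $\phi : \Gamma \to K$ is a map to a compact group with a bi-invariant metric $d$, and $\eps > 0$ is such that $\defe(\phi) \leq \eps$.

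\subsection{Displacement}

It is convenient to absorb the errors of $\phi$ once and for all into a pseudometric on $\Gamma$ (compare the passage from quasi-norms to norms in \cite[Section 1.2]{BIP}). Set
$$D(g, h) := \sup_{x, y \in \Gamma} d(\phi(xgy), \phi(xhy)), \qquad |g| := D(g, 1).$$
By construction $D$ is a bi-invariant pseudometric. Therefore $|\cdot|$ is subadditive and invariant under conjugation, and
\begin{equation}
\label{eq:conj}
D(g, {}^t g) = D(gt, tg) \leq D(gt, g) + D(g, tg) = 2|t|.
\end{equation}
Since $\phi(xgy)$ is within $2\eps$ of $\phi(x)\phi(g)\phi(y)$, and $d$ is bi-invariant, we have
\begin{equation}
\label{eq:compare}
d(\phi(g), \phi(h)) \leq D(g, h) \leq d(\phi(g), \phi(h)) + 4\eps.
\end{equation}
Note also that $d(\phi(1), 1) = d(\phi(1)^2, \phi(1)) \leq \eps$.

\begin{definition}
An element $t$ \emph{displaces} a set $S \subset \Gamma$ if each element of $S$ commutes with each element of ${}^t S$. A subgroup $N \leq \Gamma$ is \emph{locally displaceable} if every finite subset of $N$ is displaced by some element of $\Gamma$ that normalizes $N$.
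\end{definition}

The next lemma is the heart of the paper.

\begin{lemma}
\label{lem:pigeonhole}
Let $N \leq \Gamma$ be locally displaceable. Then every finite set $S \subset N$ is displaced by an element $t$ that normalizes $N$ and satisfies $|t| \leq 5\eps$. Moreover, $|[a, b]| \leq 20\eps$ for all $a, b \in N$.
\end{lemma}

\begin{proof}
Let $t_0 = 1$, and inductively let $t_j$ normalize $N$ and displace the finite set $\bigcup_{i < j} {}^{t_i} S \subset N$. This set contains $S$, so ${}^{t_i} S$ commutes with ${}^{t_j} S$ whenever $i < j$. As $K$ is compact, there are $i < j$ with $d(\phi(t_i), \phi(t_j)) \leq \eps$. Then $t := t_i^{-1} t_j$ displaces $S$, and $|t| = D(t_j, t_i) \leq 5\eps$ by \eqref{eq:compare}.

Now take $S = \{a, b\}$. The element $b' := {}^t b$ commutes with $a$, so \eqref{eq:conj} gives
\[|[a, b]| = D(ab, ba) \leq D(ab, ab') + D(b'a, ba) \leq 4|t| \leq 20\eps. \qedhere\]
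\end{proof}

\subsection{Amenable quotients}

This subsection is not needed for $F', T$ and $V$. We start with Kazhdan's Theorem for the family $\Uf$. It is known \cite{GLMR}, but the usual averaging proof is short enough to include. We will use that
\begin{equation}
\label{eq:contraction}
\|ab\| \leq \|a\| \qquad \text{whenever } \|b\|_{\mathrm{op}} \leq 1,
\end{equation}
for every unitarily bi-invariant norm. Indeed, $b$ has a singular value decomposition $u \operatorname{diag}(\cos \theta_j) v$, so it is the average of the two unitaries $u \operatorname{diag}(e^{\pm i \theta_j}) v$.

\begin{proposition}
\label{prop:kazhdan}
Let $A$ be an amenable group, let $(U(k), \|\cdot\|) \in \Uf$, and let $\rho : A \to U(k)$ satisfy $\defe(\rho) \leq \delta \leq 1/16$. Then $\rho$ is within $3\delta$ of a homomorphism $A \to U(k)$.
\end{proposition}

\begin{proof}
Let $\int dx$ be a left-invariant mean on $A$, applied entrywise to bounded matrix-valued functions. The mean of a function lies in the closed convex hull of its values. Define
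$$c(g, x) := \rho(gx)\rho(x)^*, \qquad \mu(g) := \int c(g, x) \, dx.$$
Then $\|\mu(g)\|_{\mathrm{op}} \leq 1$, and both $c(g, x)$ and $\mu(g)$ are within $\delta$ of $\rho(g)$. The identity $c(gh, x) = c(g, hx) c(h, x)$ and the invariance of the mean give
$$\mu(gh) - \mu(g)\mu(h) = \int \big(c(g, hx) - \rho(g)\big) \big(c(h, x) - \mu(h)\big) \, dx,$$
so $\|\mu(gh) - \mu(g)\mu(h)\| \leq 2\delta^2$ by submultiplicativity. Moreover $\mu(1) = 1$, and $\mu(g^{-1}) = \mu(g)^*$ because $c(g^{-1}, gx) = c(g, x)^*$. Hence $\|1 - \mu(g)^*\mu(g)\| \leq 2\delta^2$.

Take a polar decomposition $\mu(g) = \rho_1(g) P$, with $\rho_1(g)$ unitary and $P \geq 0$. By \eqref{eq:contraction},
$$\|\rho_1(g) - \mu(g)\| = \|1 - P\| = \|(1 - P^2)(1 + P)^{-1}\| \leq 2\delta^2.$$
Replacing the three occurrences of $\mu$ in $\mu(gh) - \mu(g)\mu(h)$ by $\rho_1$ thus costs at most $2\delta^2$ each, again by \eqref{eq:contraction}. We obtain
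$$\defe(\rho_1) \leq 8\delta^2 \leq \delta/2, \qquad \dist(\rho, \rho_1) \leq \delta + 2\delta^2 \leq 3\delta/2.$$
Iterating with $\delta/2, \delta/4, \ldots$ produces maps $\rho_n$ that converge uniformly to a homomorphism, at distance at most $\frac{3}{2}(\delta + \delta/2 + \cdots) = 3\delta$ from $\rho$.
\end{proof}

\begin{corollary}
\label{cor:quotient}
Suppose that $K \in \Uf$ and $\eps \leq 10^{-3}$. Let $L$ be a normal subgroup of $\Gamma$ such that $\Gamma / L$ is amenable and $|x| \leq 40\eps$ for all $x \in L$. Then $\phi$ is within $163\eps$ of a homomorphism.
\end{corollary}

\begin{proof}
By \eqref{eq:compare}, the values of $\phi$ on a coset of $L$ are within $40\eps$ of each other. Let $p : \Gamma \to \Gamma/L$ be the projection, let $\sigma$ be a set-theoretic section, and put $\rho := \phi \circ \sigma$. Then $\dist(\phi, \rho \circ p) \leq 40\eps$. Since $\sigma(gh)$ and $\sigma(g)\sigma(h)$ lie in the same coset, $\defe(\rho) \leq 41\eps < 1/16$. Proposition \ref{prop:kazhdan} gives a homomorphism $\psi$ within $123\eps$ of $\rho$, and $\psi \circ p$ is as required.
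\end{proof}

\section{Thompson groups}
\label{s:thompson}

A \emph{dyadic interval} is an interval $[p, q) \subset [0, 1)$ with $p < q$ in $\Z[1/2]$. We call it \emph{interior} if $0 < p$ and $q < 1$. A \emph{dyadic map} is a bijection between dyadic intervals that has the form $x \mapsto 2^n x + r$, with $n \in \Z$ and $r \in \Z[1/2]$, on each piece of a finite partition into dyadic intervals. The group $V$ consists of all dyadic maps $[0, 1) \to [0, 1)$. The subgroup $T$ consists of those that induce homeomorphisms of $\mathbb{R}/\Z$, and contains the dyadic rotations. The subgroup $F \leq T$ consists of the increasing ones, and is the stabilizer of $0$ in $T$. We quote two classical facts:
\begin{enumerate}
\item $F'$ is the group of elements of $F$ that are the identity near $0$ and $1$ \cite[Theorem 4.1]{CFP}.
\item $F'$ and $V$ are perfect; indeed they are non-abelian and simple \cite[Theorems 4.5, 6.9]{CFP}.
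\end{enumerate}
Any two dyadic intervals are related by an increasing dyadic map: cut both into the same number of pieces whose lengths are powers of $2$. It follows that an increasing dyadic map between interior intervals extends to an element of $F'$. To see this, choose a larger interior interval containing both with room on each side, fill the two gaps by increasing dyadic maps, and use the identity outside.

\subsection{Boundedly supported elements}

For $G \in \{F, F', T, V\}$, let $G_c \leq G$ be the subgroup of elements supported in some interior dyadic interval. If $G \neq V$ then $G_c = F'$. The group $V_c$ is a directed union of copies of $V$, one for each interior dyadic interval. So in every case $G_c$ is perfect and contains $F'$.

\begin{lemma}
\label{lem:twocomm}
The subgroup $G_c$ is locally displaceable, and each of its elements is a product of two commutators of elements of $G_c$.
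\end{lemma}

\begin{proof}
A finitely generated subgroup $H \leq G_c$ is supported in an interior dyadic interval $[p, q)$. Choose $t \in F'$ with $t(p) = q$. The intervals $t^i[p, q) = [t^i(p), t^{i+1}(p))$ are pairwise disjoint, so the groups ${}^{t^i} H$ pairwise commute. In particular $t \in G_c$ displaces $H$.

Now let $x \in G_c$, and write $x = c_1 \cdots c_m$ with $c_i = [a_i, b_i]$ and $a_i, b_i \in G_c$. Let $H$ be generated by the $a_i$ and $b_i$, and let $t$ be as above. For $h_0, \ldots, h_m \in H$, abbreviate $\prod_{i = 0}^m {}^{t^i} h_i \in G_c$ by $(h_0, \ldots, h_m)$; such tuples multiply coordinatewise. Put $y_i := c_i \cdots c_m$ and $y := (y_1, \ldots, y_m, 1)$. Then ${}^t y = (1, y_1, \ldots, y_m)$, and so
$$[y, t] = y \, ({}^t y)^{-1} = (x, c_1^{-1}, \ldots, c_m^{-1}).$$
Therefore $x = [y, t] \cdot [(1, a_1, \ldots, a_m), (1, b_1, \ldots, b_m)]$.
\end{proof}

\subsection{$T$ and $V$}

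\begin{lemma}
\label{lem:fragment}
Let $G$ be $T$ or $V$. Every $g \in G$ is a product of two conjugates of elements of $G_c$.
\end{lemma}

\begin{proof}
Choose a dyadic interval $I$ on which $g$ is affine, so short that $I$ and $g(I)$ have length less than $1/2$. Some dyadic point of the circle lies outside the closures of both. After conjugating $g$ by the rotation that takes this point to $0$, we may assume that $I$ and $g(I)$ are interior. Extend $g|_I$ to an element $f \in F' \leq G_c$. Then $f^{-1}g$ is the identity on $I$, so the rotation that takes the midpoint of $I$ to $0$ conjugates it into $G_c$. Finally, $g = f \cdot f^{-1}g$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:compact}]
Let $G \in \{F, F', T, V\}$, let $\phi : G \to K$, and let $\eps > 0$ be such that $\defe(\phi) \leq \eps$. By Lemmas \ref{lem:pigeonhole} and \ref{lem:twocomm}, we have $|x| \leq 40\eps$ for all $x \in G_c$.

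Suppose that $G$ is $F', T$ or $V$. Then $|g| \leq 80\eps$ for all $g \in G$, either because $G = G_c$ or by Lemma \ref{lem:fragment}. By \eqref{eq:compare}, $d(\phi(g), 1) \leq |g| + d(\phi(1), 1) \leq 81\eps$. Letting $\eps$ decrease to $\defe(\phi)$ proves Theorem \ref{thm:compact}. It also proves Theorem \ref{thm:main} for these groups, the nearby homomorphism being the trivial one.

Suppose that $G = F$, that $K \in \Uf$, and that $0 < \defe(\phi) \leq 10^{-3}$. Since $F_c = F'$ and $F/F'$ is abelian, Corollary \ref{cor:quotient} applies with $L = F'$ and $\eps = \defe(\phi)$.
\end{proof}

\section{Lamplighters}
\label{s:lamplighters}

Lemma \ref{lem:twocomm} relies on all the powers of a single displacing element, which are not available in $\Gamma \wr \Lambda$ if $\Lambda$ has bounded exponent. For targets in $\Uf$ we can do without that lemma, because squaring nearly doubles small distances to the identity.

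\begin{theorem}
\label{thm:criterion}
Suppose that $\Gamma$ has a locally displaceable normal subgroup $N$ with amenable quotient. Then $\Gamma$ is uniformly $\Uf$-stable with a linear estimate, with $\eps_0 = 10^{-3}$ and $C = 163$.
\end{theorem}

\begin{proof}
Let $\phi : \Gamma \to U(k)$ have defect $\eps \in (0, 10^{-3}]$. Let $X_m$ be the set of products of $m$ commutators of elements of $N$, and let $r_m := \sup_{x \in X_m} \|\phi(x) - 1\|$. Then $r_0 \leq \eps$, and Lemma \ref{lem:pigeonhole} together with \eqref{eq:compare} gives
\begin{equation}
\label{eq:step}
r_{m+1} \leq r_m + 20\eps.
\end{equation}
Let $x = \prod_{i = 1}^m [a_i, b_i] \in X_m$. By Lemma \ref{lem:pigeonhole}, the set of all $a_i$ and $b_i$ is displaced by some $t$ with $|t| \leq 5\eps$. Then
$$x \cdot {}^t x = \prod_{i = 1}^m [a_i \cdot {}^t a_i, \ b_i \cdot {}^t b_i] \in X_m,$$
and $D(x^2, x \cdot {}^t x) \leq 10\eps$ by \eqref{eq:conj}. So $u := \phi(x)$ satisfies $\|u^2 - 1\| \leq r_m + 11\eps$. From the identity $2(u - 1) = (u^2 - 1) - (u - 1)^2$ and submultiplicativity, we get $2r_m \leq r_m + 11\eps + r_m^2$. Thus
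\begin{equation}
\label{eq:gap}
r_m \leq 1/2 \quad \Longrightarrow \quad r_m \leq 22\eps.
\end{equation}
As $42\eps \leq 1/2$, induction using \eqref{eq:step} and \eqref{eq:gap} shows that $r_m \leq 22\eps$ for all $m$. By \eqref{eq:compare}, every $x \in N'$ then has $|x| \leq \|\phi(x) - \phi(1)\| + 4\eps \leq 27\eps$. The quotient $\Gamma/N'$ is abelian-by-amenable, hence amenable, so Corollary \ref{cor:quotient} applies with $L = N'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lamplighters}]
Apply Theorem \ref{thm:criterion} to the normal subgroup $N = \bigoplus_\Lambda \Gamma$ of $\Gamma \wr \Lambda$. A finite subset of $N$ is supported on a finite set $E \subset \Lambda$. It is displaced by any $t \in \Lambda \setminus EE^{-1}$, since then $tE \cap E = \emptyset$.
\end{proof}

\begin{remark}
A group is locally displaceable in itself exactly when it has \emph{commuting conjugates} in the sense of \cite{kotschick, FFL}. So Theorem \ref{thm:criterion} applies to all such groups. They include the groups satisfying the self-similarity criterion of \cite[Section 5]{FFR}, and every boundedly supported group of homeomorphisms of the line with no global fixed point.
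\end{remark}

\section{Approximation properties and sharpness}
\label{s:last}

Following \cite[Section 7]{FFR}, call $\Gamma$ \emph{uniformly $\mathcal{G}$-approximable}, for a family $\mathcal{G}$ of metric groups, if there are maps $\phi_n : \Gamma \to (K_n, d_n) \in \mathcal{G}$ such that $\defe(\phi_n) \to 0$ and $\liminf_n d_n(\phi_n(g), 1) > 0$ for every $g \neq 1$.

\begin{corollary}
\label{cor:approx}
Let $\mathcal{G}$ be any family of compact groups with bi-invariant metrics, for example the unitary groups with the normalized Hilbert--Schmidt norm. Then no group containing $F'$ is uniformly $\mathcal{G}$-approximable. In particular this holds for $F, F', T$ and $V$.
\end{corollary}

\begin{proof}
Theorem \ref{thm:compact} gives $d_n(\phi_n(g), 1) \leq 81 \defe(\phi_n) \to 0$ for every $g \in F'$.
\end{proof}

This has no bearing on pointwise notions such as hyperlinearity: the element $t$ from Lemma \ref{lem:pigeonhole} depends on $\phi$, so we need to control the defect on the whole group.

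\begin{remark}
Some restriction on the targets is necessary in both Theorems \ref{thm:main} and \ref{thm:compact}. The groups $T$ and $V$ contain non-abelian free subgroups, so they are not uniformly stable in the operator norm on infinite-dimensional Hilbert spaces \cite[Theorem 1.2]{BOT}. And $F$ is not uniformly stable with respect to all compact targets, since it fails to be so for symmetric groups with the normalized Hamming distance \cite[Section 7.1]{FFR}.
\end{remark}

The proof of Theorem \ref{thm:criterion} uses submultiplicativity even when $\Gamma = N$ is perfect. We do not know whether this can be avoided:

\begin{question}
Does Theorem \ref{thm:compact} hold, possibly with a different constant, for every perfect group with commuting conjugates?
\end{question}

\end{document}
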